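\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,xspace}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Open Question}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\domset}{\textsf{DomSet}\xspace}
\newcommand{\cover}{\textsf{Cover}\xspace}
\newcommand{\clique}{\textsf{Clique}\xspace}
\newcommand{\ETH}{\textsf{ETH}\xspace}
\newcommand{\SETH}{\textsf{SETH}\xspace}
\newcommand{\ksum}{\mbox{$k$-\textsf{SUM}}\xspace}
\newcommand{\Wone}{\mathsf{W}[1]}
\newcommand{\FPT}{\mathsf{FPT}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dom}{dom}

\title{\textbf{Parameterized Inapproximability of Dominating Set\\ from Rows and Columns}}
\author{Claude}
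\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Karthik, Laekhanukit and Manurangsi on approximating $k$-Dominating Set. On $n$-vertex graphs, the ratio $(\log n)^{1/(k+1)}$, and hence any computable ratio $F(k)$, cannot be achieved
\begin{itemize}
\item in FPT time, unless $\Wone=\FPT$;
\item in time $T(k)\cdot n^{o(k)}$, under \ETH;
\item in time $O(n^{k-\varepsilon})$, for any $k\ge2$ and $\varepsilon>0$, under \SETH;
\item in time $O(n^{\lceil k/2\rceil-\varepsilon})$, for any $k\ge3$ and $\varepsilon>0$, under the \ksum Hypothesis.
\end{itemize}
Earlier proofs create the gap with an auxiliary object, such as a communication protocol, a code, a universal set or a perfect hash family. We show that none is needed. Starting from a covering problem with a small universe, we make a vertex for every $k$-dimensional array of elements, and join a set to an array if it meets every slice in its own direction. The analysis is the remark that $k$ slices in different directions share a cell.
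\end{abstract}

\section{Introduction}\label{sec:intro}

A set of vertices \emph{dominates} a graph $G$ if every other vertex has a neighbor in it. We write $\dom(G)$ for the least size of such a set. The greedy algorithm approximates $\dom(G)$ within a logarithmic factor~\cite{Joh74}, which is the best possible in polynomial time unless $\mathsf P=\mathsf{NP}$~\cite{Fei98,DS14}. The parameterized problem $k$-\domset, which asks whether $\dom(G)\le k$, is $\mathsf W[2]$-complete~\cite{DF13}.

It was long open whether allowing approximation and FPT time together makes the problem easy. Chen and Lin~\cite{CL16} excluded constant ratios under $\Wone\neq\FPT$, and Chalermsook et al.~\cite{CCK17} excluded every ratio $F(k)$ under \textsf{Gap-ETH}. Karthik, Laekhanukit and Manurangsi~\cite{KLM19} then excluded the ratio $(\log n)^{1/\poly(k)}$ under each of four assumptions that contain no gap. Their theorem has since been reproved and strengthened several times. The question addressed here is: \emph{how little does it take to create the gap?}

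\subsection{Our Contributions}

We prove all four main theorems of~\cite{KLM19} from one elementary lemma. Throughout, $n$ is the number of vertices, logarithms are binary, and
\[
\rho=\rho(n,k):=(\log n)^{1/(k+1)}.
\]

\begin{theorem}\label{thm:w1}
If $\Wone\ne\FPT$, then $k$-\domset has no $\rho$-approximation in FPT time.
\end{theorem}

\begin{theorem}\label{thm:eth}
If \ETH holds, then $k$-\domset has no $\rho$-approximation in time $T(k)\cdot n^{o(k)}$, for any function $T$.
\end{theorem}

\begin{theorem}\label{thm:seth}
If \SETH holds, then for all $k\ge2$ and $\varepsilon>0$, $k$-\domset has no $\rho$-approximation in time $O(n^{k-\varepsilon})$.
\end{theorem}

\begin{theorem}\label{thm:sum}
Let $k\ge3$. If the \ksum Hypothesis holds for this $k$, then for all $\varepsilon>0$, $k$-\domset has no $\rho$-approximation in time $O(n^{\lceil k/2\rceil-\varepsilon})$.
\end{theorem}

Thus the unspecified polynomial in~\cite{KLM19} can be taken to be $k+1$, with no dependence on $\varepsilon$ in Theorem~\ref{thm:seth}. The theorems also exclude every computable ratio $F(k)$: whenever $F(k)>\rho(n,k)$, the size of the graph is bounded by a computable function of $k$, and exhaustive search applies.

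Recent preprints announce refutations of \ETH and \SETH (see~\cite{Ope26,KPS26}), of the \ksum Hypothesis for $k=3$~\cite{AV26}, and of its randomized version for all odd $k$~\cite{CIMY26}. We use none of these results. We derive Theorems~\ref{thm:eth}--\ref{thm:sum} from an unconditional transfer of running times (Corollary~\ref{cor:transfer}), which keeps its content whatever the fate of the hypotheses. It applies to each $k$ separately, and to formulas of unbounded clause width.

\subsection{Comparison to Previous Works}

The proof in~\cite{KLM19} designs three multiparty protocols, one of them based on algebraic geometric codes. It converts these into gap label cover instances, and then passes to \domset through the partition systems of Feige~\cite{Fei98,CCK17}.

The closest work to ours, and the simplest earlier proof we know of all four theorems, is that of Lin~\cite{Lin19}. We take two ideas from it. One is to start from exact set cover with a small universe. The other, which descends from Feige's partition systems, is to let the new elements be functions into the old universe. Lin combines these functions with a threshold gadget, which he builds from universal sets and which amounts to a perfect hash family. Karthik and Livni-Navon~\cite{KL21} build such gadgets from codes. Marx~\cite{Mar13} had earlier used perfect hashing to create gaps for monotone circuits. Our one new step is a different adjacency rule, which removes the gadget together with its construction and analysis. Section~\ref{sec:overview} sets the two rules side by side.

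Stronger ratios are now known. Guruswami and Ren~\cite{GR26} give a short proof of $\Wone$-hardness for the ratio $\log n/\log\log n$, by combining a perfect hash family with an enumeration of small unsatisfiable instances. Their time bound under \ETH is $n^{o(k/\log k)}$, and their proof does not give Theorems~\ref{thm:eth}--\ref{thm:sum}. Lin and Zheng~\cite{LZ26} obtain near-logarithmic ratios using linear hashing and label cover, and add list-recoverable codes for their bound under the $k$-\textsf{OV} Hypothesis. Both papers report an independent near-logarithmic result of Karthik, which we have not seen. We claim no improvement on these ratios. Our contribution is the proof; see Table~\ref{tab:summary}.

\begin{table}[h]
\centering\small
\begin{tabular}{l|l|l}
Reference & Source of the gap & Ratio\\\hline
\cite{KLM19} & protocols, codes, label cover & $(\log n)^{1/\poly(k)}$\\
\cite{Lin19} & gadget from universal sets & $(\log n)^{\Omega(1/k)}$\\
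\cite{KL21} & gadget from codes & $(\log n)^{\Omega(1/k)}$\\
\cite{GR26} & perfect hashing, unsatisfiable templates & $\log n/\log\log n$\\
\cite{LZ26} & linear hashing, label cover, codes & $\Omega_k(\log n/\log\log n)$\\
This paper & $k$ slices of an array share a cell & $(\log n)^{1/(k+1)}$
\end{tabular}
\caption{How the gap is created in proofs of total inapproximability from gap-free assumptions.}
\label{tab:summary}
\end{table}

\paragraph*{Organization.}
Section~\ref{sec:overview} explains the idea for $k=2$, and Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:encode} writes the source problems as covering problems. Section~\ref{sec:gap} creates the gap and proves the theorems. Section~\ref{sec:conclusion} closes with a question.

\section{Rows and Columns: An Overview}\label{sec:overview}

We are given red and blue subsets of a small universe $U$, and we ask whether some red set and some blue set together cover $U$. Consider all $t\times t$ matrices with entries in $U$. Say that a red set dominates a matrix if it contains an entry of every \emph{row}, and that a blue set does so if it contains an entry of every \emph{column}.

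Suppose that $R\cup B=U$. If $R$ misses some row of a matrix, then that whole row lies in $B$, so $B$ meets every column. Hence $R$ and $B$ dominate all matrices.

Suppose instead that no pair covers $U$, and take any red sets $R_1,\dots,R_t$ and blue sets $B_1,\dots,B_t$. Write in cell $(i,i')$ an element outside $R_i\cup B_{i'}$. Then $R_i$ misses row $i$ and $B_{i'}$ misses column $i'$, so none of the $2t$ sets dominates this matrix.

This is a gap of $2$ versus more than $t$. It costs $|U|^{t^2}$ new vertices, however many sets there are. For general $k$ we use $k$-dimensional arrays.

In this language, an element in Lin's reduction~\cite{Lin19} is a matrix together with a hash function $h$, and a red set $R$ has to meet the single row $h(R)$. Soundness then requires a small explicit family of hash functions, one of which separates any $t$ given sets. When $R$ has to meet every row, the soundness proof may assign sets to rows as it pleases, and completeness still holds.

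\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Definitions}

We write $[t]=\{1,\dots,t\}$. A \emph{$\rho$-approximation} for $k$-\domset takes $(G,k)$ and, whenever $\dom(G)\le k$, outputs a dominating set of size at most $\rho k$. \emph{FPT time} means $T(k)\cdot\poly(n)$ with $T$ computable. Algorithms have random access to their input, and a graph may be given by its adjacency matrix or by adjacency lists.

All our reductions pass through the following problem. After complementing the sets, it is the $k$-Orthogonal Vectors problem.

\begin{itemize}
\item \textbf{$k$-\cover.} The input is a finite set $U$ and lists $A_1,\dots,A_k$ of subsets of $U$, given by an incidence table. It is a YES instance if $S_1\cup\dots\cup S_k=U$ for some $S_1\in A_1,\dots,S_k\in A_k$.
\end{itemize}

The members of the lists are called \emph{items}; different items may be equal as sets. An instance with an empty list is rejected at once, so we assume that all lists are nonempty. An instance is \emph{$(N,c)$-small} if $|A_j|\le N$ for all $j$ and $|U|\le(\log N)^c$.

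\subsection{The Hypotheses}

Since \clique is $\Wone$-complete~\cite{DF95}, the first hypothesis can be stated in terms of it.

\begin{hypothesis}[{$\Wone\neq\FPT$}]
Deciding whether a graph has a clique of size $r$ is not fixed-parameter tractable in $r$.
\end{hypothesis}

\begin{hypothesis}[\ETH~\cite{IP01}]
For some $\delta>0$, satisfiability of $3$-CNF formulas in $\nu$ variables cannot be decided in time $O(2^{\delta\nu})$.
\end{hypothesis}

\begin{hypothesis}[\SETH~\cite{IP01}]
For each $\delta>0$ there is a width $w$ for which satisfiability of $w$-CNF formulas in $\nu$ variables cannot be decided in time $O(2^{(1-\delta)\nu})$.
\end{hypothesis}

In \ksum we are given sets $X_1,\dots,X_k$ of integers in $[-N^{2k},N^{2k}]$, of total size $N$. We ask whether $x_1+\dots+x_k=0$ for some $x_1\in X_1,\dots,x_k\in X_k$.

\begin{hypothesis}[\ksum Hypothesis, for a given $k\ge3$~\cite{AL13}]
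There is no $\varepsilon>0$ for which \ksum can be solved in time $O(N^{\lceil k/2\rceil-\varepsilon})$.
\end{hypothesis}

The only other fact we quote is Chebyshev's bound: the $b$-th prime is $O(b\log b)$. In particular, we do not need the Sparsification Lemma.

\section{Covering Problems and Popular Hypotheses}\label{sec:encode}

The three encodings in this section create no gap, and they use standard ideas. In each of them an element of $U$ is a possible reason why a tuple is not a solution. The reason applies exactly when the tuple leaves the element uncovered.

\subsection{Satisfiability}

This is the reduction of~\cite{Wil05,PW10}.

\begin{proposition}\label{prop:sat}
Fix $k$. A CNF formula with $\nu$ variables and $m$ clauses reduces, in time $2^{\nu/k}\poly(\nu,m)$, to a $k$-\cover instance with $|A_j|\le2^{\lceil\nu/k\rceil}$ and $|U|=m$.
\end{proposition}

\begin{proof}
Let $U$ be the set of clauses, and split the variables into $k$ blocks of size at most $\lceil\nu/k\rceil$. For each assignment to block $j$, put in $A_j$ the set of clauses in which it makes some literal true. A choice of one item per list is a full assignment, and it covers exactly the clauses that it satisfies.
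\end{proof}

\subsection{Clique}

We choose edges and compare their endpoints bit by bit, much as in~\cite{Lin19}.

\begin{proposition}\label{prop:clique}
Let $r\ge3$ and $k=\binom r2$. Deciding whether a graph $H$ on $v\ge2$ vertices has an $r$-clique reduces, in time $\poly(v,r)$, to a $k$-\cover instance with $|A_j|\le v^2$ and $|U|\le r^3\lceil\log v\rceil$.
\end{proposition}

\begin{proof}
Name the vertices by strings of $b=\lceil\log v\rceil$ bits, and index the lists by the pairs $e\subseteq[r]$. The list $A_e$ has an item for each map $\sigma_e:e\to V(H)$ whose image is an edge. Let $U$ consist of all $(i,e,e',\beta)$ such that $e\ne e'$ are pairs containing $i$ and $\beta\in[b]$. This element belongs to the items $\sigma_e\in A_e$ for which bit $\beta$ of $\sigma_e(i)$ is $0$, to the items $\sigma_{e'}\in A_{e'}$ for which bit $\beta$ of $\sigma_{e'}(i)$ is $1$, and to no others.

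Choose one item from each list. Then $(i,e,e',\beta)$ is uncovered exactly when bit $\beta$ is $1$ in $\sigma_e(i)$ and $0$ in $\sigma_{e'}(i)$. Both orders of $e,e'$ occur, so $U$ is covered if and only if the chosen maps agree wherever they overlap. Such choices correspond to the maps $[r]\to V(H)$ that send every pair to an edge, that is, to the ordered $r$-cliques of $H$.
\end{proof}

\subsection{\texorpdfstring{\ksum}{k-SUM}}

A nonzero sum is witnessed by a small prime, as in Nisan's protocol~\cite{Nis94}.

\begin{proposition}\label{prop:sum}
Fix $k$. For large $N$, a \ksum instance of size $N$ reduces, in time $N^{1+o(1)}$, to an $(N,2k+2)$-small instance of $k$-\cover.
\end{proposition}

\begin{proof}
Let $P$ consist of the first $b=\lceil\log(kN^{2k}+1)\rceil$ primes. Their product exceeds $kN^{2k}$, so $x_1+\dots+x_k$ is zero if and only if it is zero modulo every $p\in P$. Put
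\[
U=\{(p,y): p\in P,\ y\in\mathbb Z_p^k,\ y_1+\dots+y_k\not\equiv0\pmod p\}.
\]
For each $x\in X_j$, put in $A_j$ the set $\{(p,y)\in U: x\not\equiv y_j\pmod p\}$. A tuple $(x_1,\dots,x_k)$ leaves $(p,y)$ uncovered exactly when $y$ is its vector of residues modulo $p$. So it covers $U$ if and only if its sum is zero. Finally, $b=O(\log N)$ and Chebyshev's bound give $|U|\le b\cdot O(b\log b)^k\le(\log N)^{2k+2}$ for large $N$.
\end{proof}

\section{Arrays and Reduction to Gap Dominating Set}\label{sec:gap}

\subsection{Creating the Gap}

Fix a $k$-\cover instance $(U,A_1,\dots,A_k)$ and an integer $t\ge1$. An \emph{array} is a function $f:[t]^k\to U$. For $j\in[k]$ and $i\in[t]$, its \emph{slice} $(j,i)$ is the set $\{f(a):a\in[t]^k,\ a_j=i\}$. Define a graph $G_t$ as follows.

\begin{itemize}
\item The items of $A_1,\dots,A_k$ are vertices, and together they form a clique.
\item There are $t+1$ copies of each array, and all these vertices form an independent set.
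\item An item $S\in A_j$ is adjacent to the copies of $f$ if and only if $S$ meets each of the slices $(j,1),\dots,(j,t)$ of $f$.
\end{itemize}

\begin{lemma}\label{lem:gap}
For a YES instance, $\dom(G_t)\le k$. For a NO instance, $\dom(G_t)>t$.
\end{lemma}

\begin{proof}
\textbf{Completeness.} Let $S_1\in A_1,\dots,S_k\in A_k$ cover $U$. They dominate the clique. If none of them is adjacent to an array $f$, then each $S_j$ misses some slice $(j,i_j)$ of $f$. The element $f(i_1,\dots,i_k)$ lies in all $k$ of these slices, so it lies in no $S_j$. This is a contradiction.

\textbf{Soundness.} Let $D$ be any set of at most $t$ vertices. For each $j$, choose $S_{j,1},\dots,S_{j,t}\in A_j$, with repetitions allowed, so as to include every member of $D\cap A_j$. As the instance is a NO instance, for each $a\in[t]^k$ we can choose
\[
f(a)\in U\setminus\bigl(S_{1,a_1}\cup\dots\cup S_{k,a_k}\bigr).
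\]
Then $S_{j,i}$ misses slice $(j,i)$ of $f$, so no vertex of $D$ is adjacent to a copy of $f$. One of the $t+1$ copies lies outside $D$, and it is not dominated.
\end{proof}

\subsection{Lower Bounds on Approximating \texorpdfstring{\domset}{DomSet}}

\paragraph{Choosing the Parameters.}
There are $|U|^{t^k}$ arrays. For a small instance, this number is $N^{o(1)}$ when $t$ is of order $(\log N)^{1/(k+1)}$. The next statement records this calculation.

\begin{corollary}\label{cor:small}
There is a computable function $N_0(k,c)$ with the following property. Let $N\ge N_0(k,c)$, and suppose that a $\rho$-approximation for $k$-\domset takes at most $\tau$ steps on graphs with at most $(k+1)N$ vertices. Then, given $\tau$, we can decide $(N,c)$-small instances of $k$-\cover in time $\tau\cdot\poly(N)$, where the polynomial is independent of $k$ and $c$. For fixed $k$ and $c$, the time is $(\tau+N)\cdot N^{o(1)}$.
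\end{corollary}

\begin{proof}
Take $t=\lceil2k(\log N)^{1/(k+1)}\rceil$, and let $R=(t+1)|U|^{t^k}$ be the number of array vertices of $G_t$. Then
\[
R\le 2^{t^k(1+c\log\log N)},\qquad
t^k(1+c\log\log N)\le(3k)^k(\log N)^{\frac k{k+1}}(1+c\log\log N).
\]
For fixed $k$ and $c$ the last expression is $o(\log N)$, so $R=N^{o(1)}$. Let $N_0(k,c)\ge k+1$ be a computable threshold beyond which that expression is at most $\log N$. Then $t^k\le\log N$ and $R\le N$. So $G_t$ has $n\le(k+1)N\le N^2$ vertices, and $k\rho(n,k)\le t$.

Run the approximation on $(G_t,k)$ for $\tau$ steps, and accept if it outputs a dominating set of size at most $t$. By Lemma~\ref{lem:gap}, this happens exactly on YES instances.

An item is tested against an array by reading the $t^k$ entries of the array. So we can tabulate all edges outside the clique in time $NR\cdot\poly(\log N)$. The clique need not be written down, since each access to the adjacency matrix or lists can now be answered in time $\poly(\log N)$. Checking the output takes $tn$ such accesses. Both time bounds follow.
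\end{proof}

\subsubsection*{\underline{$\Wone\neq\FPT$}}

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
Suppose that there is a $\rho$-approximation running in time $T(k)n^d$. Given a graph on $v$ vertices and an integer $r\ge3$, apply Proposition~\ref{prop:clique}, and put $k=\binom r2$ and $N=\max\{v^2,2^{r^3},N_0(k,2)\}$. The resulting instance is $(N,2)$-small. Corollary~\ref{cor:small} decides it in time $T(k)((k+1)N)^d\poly(N)$. Since $N$ is at most $v^2$ times a computable function of $r$, this is an FPT algorithm for \clique.
\end{proof}

\subsubsection*{\underline{\ETH, \SETH and the \ksum Hypothesis}}

\begin{corollary}\label{cor:transfer}
Fix $k$ and a real $\alpha\ge1$, and suppose that $k$-\domset has a $\rho$-approximation running in time $O(n^\alpha)$. Then:
\begin{enumerate}
\item[(a)] for every fixed $d$, satisfiability of CNF formulas with $\nu$ variables and at most $\nu^d$ clauses can be decided in time $2^{(\alpha/k+o(1))\nu}$;
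\item[(b)] \ksum can be solved in time $N^{\alpha+o(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For each fixed $c$, Corollary~\ref{cor:small} decides $(N,c)$-small instances in time $N^{\alpha+o(1)}$. For (a), apply Proposition~\ref{prop:sat} and put $N=2^{\lceil\nu/k\rceil}$. For large $\nu$ we have $|U|\le(k\log N)^d\le(\log N)^{d+1}$, so the instance is $(N,d+1)$-small. For (b), apply Proposition~\ref{prop:sum}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:eth}, \ref{thm:seth} and~\ref{thm:sum}]
A $w$-CNF formula has $O(\nu^w)$ distinct clauses, so part (a) applies to every fixed width $w$.

For Theorem~\ref{thm:eth}, let $\delta$ be the constant in \ETH. An algorithm with running time $T(k)n^{o(k)}$ runs in time $O(n^{\delta k/2})$ for some fixed $k\ge2/\delta$. Part (a) then decides $3$-CNF formulas in time $2^{(\delta/2+o(1))\nu}$, contrary to \ETH.

In the other two theorems we may assume that $\varepsilon\le1$. For Theorem~\ref{thm:seth}, part (a) with $\alpha=k-\varepsilon$ gives time $O(2^{(1-\varepsilon/(2k))\nu})$ for every width, contrary to \SETH. For Theorem~\ref{thm:sum}, part (b) with $\alpha=\lceil k/2\rceil-\varepsilon$ gives time $O(N^{\lceil k/2\rceil-\varepsilon/2})$, contrary to the \ksum Hypothesis.
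\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

The gap in all four theorems comes from Lemma~\ref{lem:gap}. Its construction is \emph{oblivious}: the array vertices depend only on $U$, $k$ and $t$, and the arrays adjacent to an item depend only on that set and the index of its list. The exponent $1/(k+1)$ in our ratio is due to the $t^k$ cells of an array. The near-logarithmic ratios of~\cite{GR26,LZ26} suggest asking whether this cost is inherent.

\begin{question}
How many new vertices does an oblivious reduction from $k$-\cover need in order to create a gap of $k$ versus $t$? Can the exponent $t^k$ in $|U|^{t^k}$ be lowered substantially?
\end{question}

\end{document}
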